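\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\hess}{\nabla^2}
\newcommand{\gra}{\nabla}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{A Short Proof of Local Estimates for Some Fully Nonlinear Elliptic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of S. Chen's local gradient and Hessian estimates for concave elliptic equations on Riemannian manifolds. A single maximum principle argument covers all three cases of her theorem. The calculation reduces to the chain rule and the fact that operators with constant coefficients commute.
\end{abstract}

Let $(M,g)$ be a smooth Riemannian manifold of dimension $n\ge2$. In several geometric equations, a quadratic gradient term of the right sign forces interior bounds on the derivatives of solutions. For the Schouten tensor equation, such bounds are due to Chang, Gursky and Yang \cite{CGY} and to P. Guan and G. Wang \cite{GW}. For the reflector equation, they are due to P. Guan and X.-J. Wang \cite{GWx}. Chen \cite{Ch} found a general theorem covering both equations, and our purpose is to simplify its proof.

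The equations in question are
\begin{equation}\label{e:main}
F(g^{-1}W)=f(x,u)\,h(x,\gra u),\qquad
W=\hess u+a(x)\,du\otimes du+b(x)|\gra u|^2g+B(x),
\end{equation}
where $f$ and $h$ are positive and $B$ is a symmetric tensor. The function $F$ acts on the eigenvalues of $g^{-1}W$. For a solution, these are required to lie in an open convex symmetric cone $\Gamma$ that contains the positive cone and is contained in $\{\sum\lambda_i>0\}$. We take $F$ smooth in $\Gamma$, symmetric and homogeneous of degree one, with $F(1,\dots,1)=1$. Writing $F_i=\partial F/\partial\lambda_i$, we assume throughout that
\[
\text{(S0) } F>0,\qquad \text{(S1) $F$ is concave},\qquad \text{(S2) } F_i>0 .
\]
One case also uses the condition
\[
\text{(A)}\qquad \sum_iF_i\ge\mu_0\Big(\frac{\sum_i\lambda_i}{F}\Big)^{\mu_1}\quad\text{for some }\mu_0,\mu_1>0 .
\]
Let $c_{sup}$ be the supremum, at the points $(x,u(x))$ of the domain considered, of the sum of the norms of $f(x,z)$ and its derivatives up to order two. Define $e_{sup}$ likewise for $h(x,p)$ at the points $(x,\gra u(x))$, and put $c_{inf}=\inf f(x,u(x))$. All derivatives are covariant. Geodesic balls lie within the injectivity radius of their centers.

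\begin{theorem}[Local estimates]\label{t:local}
Let $u$ be a $C^4$ solution of \eqref{e:main} in a geodesic ball $B_r$, where $b<-\delta_1$ and $a+nb<-\delta_2$ for some $\delta_1,\delta_2>0$. In each of the following cases,
\[
\sup_{B_{r/2}}\big(|\hess u|+|\gra u|^2\big)\le C .
\]
The constant depends only on $n$, $r$, $\|a\|_{C^2}$, $\|b\|_{C^2}$, $\|B\|_{C^2}$, $\|g\|_{C^3}$, $\delta_1$, $\delta_2$, $c_{sup}$ and the further data named in that case.

\underline{Case (a)}: $h$ is a constant $h_0$. Here $C$ also depends on $h_0$.

\underline{Case (b)}: $f=f(x)$, $h=h(p)$, and for a positive function $\Lambda(p)$ and a constant $M_0$,
\[
h_{p_ip_j}\ge\Lambda g_{ij},\qquad h\le M_0\Lambda(1+|p|)^2,\qquad |\gra_ph|\le M_0\Lambda(1+|p|).
\]
Here $C$ also depends on $M_0$ and $\sup\Lambda$.

\underline{Case (c)}: $F$ satisfies (A). Here $C$ also depends on $\mu_0$, $\mu_1$, $e_{sup}$ and $\sup_{B_r}|\gra u|$, and the hypothesis on $a+nb$ may be omitted.
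\end{theorem}

This is Theorem 1 of \cite{Ch}, slightly strengthened. In case (b), the constant no longer depends on $c_{inf}$. In case (c), \cite{Ch} also assumes $\Gamma_2^+\subset\Gamma$, where $\Gamma_2^+=\{\sigma_1>0,\ \sigma_2>0\}$ and $\sigma_k$ is the $k$th elementary symmetric function. The last step of the proof there uses the opposite inclusion. We need neither.

The same calculation gives the second theorem of \cite{Ch}, in which $b=0$.

\begin{theorem}[Maximum principle]\label{t:max}
Suppose that $g$ has constant sectional curvature $K\ge0$ and that $a$ is constant. Let $u\in C^4(\Omega)\cap C^2(\overline\Omega)$ solve
\[
F\big(g^{-1}(\hess u+a\,du\otimes du+Kg)\big)=f(x,u)\,h(x,\gra u)
\]
in a bounded domain $\Omega$, with $h_{p_ip_j}\ge\epsilon g_{ij}$ along the solution for some $\epsilon>0$. Then $\sup_{\overline\Omega}|\hess u|$ is bounded in terms of $n$, $a$, $K$, $\epsilon$, $e_{sup}$, $c_{sup}$, $c_{inf}$, $\|u\|_{C^1(\overline\Omega)}$ and $\sup_{\partial\Omega}|\hess u|$.
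\end{theorem}

Chen's proof of Theorem~\ref{t:local} estimates $\Delta u+a|\gra u|^2$. It expands two derivatives of $W$, finds that three pairs of large terms cancel, and finishes the three cases separately. This bounds the gradient and the Laplacian. In cases (a) and (b), the full Hessian then requires a second maximum principle argument, which is indicated but not written out. He and Sheng \cite{HS} extend this calculation to related equations.

Shorter calculations are known once the gradient is bounded. For the conformal equation, X.-J. Wang \cite{W} estimates the Hessian of $e^u$. He then obtains the gradient bound by a blow-up argument and a Liouville theorem of Y.Y. Li; see also \cite{Li}. For more general gradient terms in Euclidean domains, Jiang and Trudinger \cite{JT}, extending \cite{MTW}, estimate $u_{\xi\xi}+\alpha u_\xi^2$ with $\alpha$ a large constant.

We take from \cite{Ch} the idea that a second order quantity can control the gradient, and from \cite{JT} the constant $\alpha$. The exponential substitution is used as in \cite{W}, and is familiar from Li and Yau \cite{LY}. What we add is the test function
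\[
Q=\tr U+\lambda_{\max}(U),\qquad U=\hess u+\alpha\,du\otimes du ,
\]
together with a symmetric treatment of $Q$ and the equation. At a maximum point, each is replaced by a linear function of $U$. Since $U$ is a multiple of $\hess e^{\alpha u}$, the two resulting operators commute up to curvature. All the remaining terms form one function of $(x,\gra u)$, and its convexity in the gradient gives the estimate. Thus there is no expansion of the derivatives of $W$, no second test function and no blow-up.

Section~\ref{s:back} contains three short lemmas, and Section~\ref{s:app} recalls the geometric examples. Sections~\ref{s:local} and \ref{s:max} prove the two theorems.

\section{Background}\label{s:back}

We begin with the standard bound of $F$ by a linear function.

\begin{lemma}\label{l:support}
Let $\lambda_1\ge\dots\ge\lambda_n$ with $\lambda\in\Gamma$. Put $\tau=\sum_iF_i(\lambda)$ and $G=\tau^{-1}\operatorname{diag}(F_i(\lambda))$. Then $G>0$, $\tr G=1$, $G^{nn}\ge1/n$ and $\tau\ge1$. Every symmetric matrix $V$ with eigenvalues in $\Gamma$ satisfies
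\[
G^{ij}V_{ij}\ge\tau^{-1}F(V),\qquad\text{with equality for }V=\operatorname{diag}(\lambda).
\]
\end{lemma}

\begin{proof}
Concavity and Euler's identity give $F(\mu)\le\sum_iF_i(\lambda)\mu_i$ for $\mu\in\Gamma$, with equality at $\mu=\lambda$. Taking $\mu=(1,\dots,1)$ gives $\tau\ge1$. Taking for $\mu$ a transposition of $\lambda$ gives $F_n\ge F_i$ if $\lambda_i>\lambda_n$; if $\lambda_i=\lambda_n$, then $F_n=F_i$ by symmetry. Finally, by the theorems of Schur and Birkhoff, the diagonal of $V$ is a convex combination of permutations of its eigenvalues. Apply the first inequality to each of these permutations.
\end{proof}

Next fix a constant $\alpha$, and set
\[
U=\hess u+\alpha\,du\otimes du,\qquad N=\big(1+|\gra u|^2+|\hess u|\big)^{1/2}.
\]
We write $O(N^k)$ for a quantity bounded by $CN^k$. In this section $C$ may depend on $n$, $\alpha$, bounds for the curvature tensor and its first derivative, and the constants in the hypotheses.

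Given a point $x_0$, extend an orthonormal basis at $x_0$ by parallel transport along the geodesics from $x_0$. Call a symmetric tensor $P$ \emph{frozen} if its components in this frame are constant and $0\le P\le2g$. Such a tensor is parallel along every geodesic through $x_0$. Hence $\gra P$ and the symmetrized second derivative of $P$ vanish at $x_0$, and $P$ behaves as a constant in the calculations below. Define
\[
U_P=P^{kl}U_{kl},\qquad L_P\phi=P^{kl}(\phi_{kl}+2\alpha u_k\phi_l).
\]

\begin{lemma}\label{l:comm}
If $G$ and $P$ are frozen, then $L_GU_P=L_PU_G+O(N^2)$ at $x_0$.
\end{lemma}

\begin{proof}
Let $v=e^{\alpha u}/\alpha$, or $v=u$ if $\alpha=0$. Then $\gra v=e^{\alpha u}\gra u$ and $\hess v=e^{\alpha u}U$. Applying $G^{ij}\gra_i\gra_j$ to $e^{\alpha u}U_P=P^{kl}v_{kl}$ gives
\[
e^{\alpha u}\big(L_GU_P+\alpha U_GU_P\big)=G^{ij}P^{kl}v_{klij}.
\]
Exchange $G$ and $P$ and subtract:
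\begin{equation}\label{e:comm}
L_GU_P-L_PU_G=e^{-\alpha u}G^{ij}P^{kl}(v_{klij}-v_{ijkl}).
\end{equation}
By the Ricci identities, $|v_{klij}-v_{ijkl}|\le C(|\hess v|+|\gra v|)\le Ce^{\alpha u}N^2$.
\end{proof}

\begin{lemma}\label{l:chain}
Let $P$ be frozen and $\psi(x)=H(x,\gra u(x))$, where $H(x,p)$ is $C^2$ and
\begin{equation}\label{e:growth}
|H_p|+|H_{xp}|=O(N),\qquad |H_x|+|H_{xx}|=O(N^2)
\end{equation}
at $(x_0,\gra u(x_0))$. Then, at $x_0$,
\[
L_P\psi=P^{kl}H_{p_ip_j}u_{ik}u_{jl}+H_{p_m}(U_P)_m+O(N^3).
\]
\end{lemma}

\begin{proof}
The chain rule along geodesics through $x_0$ gives
\[
\psi_l=H_{p_m}u_{ml}+O(N^2),\qquad
P^{kl}\psi_{kl}=P^{kl}\big(H_{p_ip_j}u_{ik}u_{jl}+H_{p_m}u_{mkl}\big)+O(N^3).
\]
So the coefficient of $H_{p_m}$ in $L_P\psi$ is $P^{kl}(u_{mkl}+2\alpha u_ku_{ml})$. This equals $(U_P)_m+O(N)$, because $u_{mkl}=u_{klm}+O(N)$.
\end{proof}

\section{Applications}\label{s:app}

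We indicate how the theorems apply to the examples in \cite{Ch}.

\medskip
1. \emph{Conformal geometry.} For $n\ge3$, the Schouten tensor of $e^{-2u}g$ is $W$ with $a=1$, $b=-\frac12$ and $B$ the Schouten tensor of $g$. For the equation $F(g^{-1}W)=f_0(x)e^{-2u}$, case (a) bounds $|\hess u|+|\gra u|^2$ locally, using only a lower bound for $u$.

\medskip
2. \emph{Geometric optics.} The reflector equation on $S^n$ has $F=\sigma_n^{1/n}$, $a=1$, $b=-\frac12$ and $B=\frac12g$. Condition (A) follows from the Newton--MacLaurin inequalities, so case (c) bounds the Hessian in terms of the gradient. This includes $n=2$, where $a+nb=0$. If $n\ge3$ and the target density is constant, then $h=\frac12(1+|p|^2)$, and case (b) bounds the gradient as well.

\medskip
3. \emph{Gauss curvature.} For graphs over $\mathbb R^n$ and radial graphs over $S^n$, one has $a=K=0$ and $a=K=1$ respectively. In both cases $h=(1+|p|^2)^{\frac{n+2}{2n}}$. This function is uniformly convex on bounded sets, so Theorem~\ref{t:max} applies.

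\section{Proof of Theorem~\ref{t:local}}\label{s:local}

\begin{proof}
Let $\kappa=0$ in cases (a) and (b), and $\kappa=2c_{sup}e_{sup}$ in case (c). We use the notation of Section~\ref{s:back} with
\[
\alpha=\sup|a|+n^4\kappa,\qquad Q=\tr U+\lambda_{\max}(U).
\]
Constants now depend only on the data listed in the theorem.

\medskip
\emph{Step 1: It suffices to bound $Q$ from above.} Since $\tr W>0$,
\[
\tr U\ge\Delta u\ge\delta_2|\gra u|^2-C .
\]
(In case (c) the gradient is bounded, so this holds with $\delta_2=1$ whatever the sign of $a+nb$.) In particular, $\tr U$ and $\lambda_{\max}(U)\ge\frac1n\tr U$ are bounded below, so each is at most $Q+C$. This controls $|\gra u|^2$ and all the eigenvalues of $U$. With $Q^+=\max(Q,0)$, we obtain
\begin{equation}\label{e:size}
N^2\le C(1+Q^+),\qquad Q\le CN^2,\qquad N^2\le C(1+|\hess u|).
\end{equation}

Let $\rho=(3r/4)^2-d^2$, where $d$ is the distance from the center of $B_r$. On $B_{3r/4}$ we have $\rho+|\gra\rho|\le C$, and $\hess\rho\ge-Cg$ by the Hessian comparison theorem. Let $m$ be the maximum of $\rho^2Q$ on $\overline B_{3r/4}$. By \eqref{e:size}, it is enough to prove $m\le C$. We may assume that $m>0$, so that $m$ is attained at an interior point $x_0$.

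\medskip
\emph{Step 2: Freezing $Q$ and $F$.} Choose the frame so that $W(x_0)=\operatorname{diag}(\lambda)$ with $\lambda_1\ge\dots\ge\lambda_n$. Let $P$ be the frozen tensor $g+\xi\otimes\xi$, where $\xi$ is a unit eigenvector for the largest eigenvalue of $U(x_0)$. Near $x_0$ we have $U_P\le Q\le m\rho^{-2}$, with equality at $x_0$. Therefore, at $x_0$,
\begin{equation}\label{e:max}
|\gra U_P|=m|\gra\rho^{-2}|\le C\frac{N^2}{\rho},\qquad
\hess U_P\le m\hess\rho^{-2}\le C\frac{N^2}{\rho^2}\,g .
\end{equation}

Take the number $\tau$ and the frozen tensor $G$ from Lemma~\ref{l:support}, and write $\tilde f(x)=f(x,u(x))$. The equation gives $G^{ij}W_{ij}\ge\tau^{-1}\tilde fh$ near $x_0$, with equality at $x_0$. In terms of $U$, this says that
\begin{equation}\label{e:min}
U_G\ge\psi:=H(x,\gra u),\qquad\text{with equality at }x_0,
\end{equation}
where
\[
H(x,p)=(\alpha-a)G^{ij}p_ip_j-b|p|^2-G^{ij}B_{ij}+\tau^{-1}\tilde f(x)h(x,p).
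\]

The function $H$ satisfies \eqref{e:growth}. This is clear for its first three terms. For the last, recall that $\tau\ge1$, $\tilde f\le C$, $|\gra\tilde f|\le C(1+|\gra u|)$ and $|\hess\tilde f|\le CN^2$. In case (a), $h$ is constant. In case (b), $\|\tilde f\|_{C^2}\le C$, $h=O(N^2)$ and $h_p=O(N)$. In case (c), $\gra u$, $h$ and the derivatives of $h$ are bounded.

From now on we work at $x_0$. By \eqref{e:min}, $L_P\psi\le L_PU_G$, so Lemma~\ref{l:comm} gives
\[
L_P\psi\le L_GU_P+CN^2 .
\]
Apply Lemma~\ref{l:chain} on the left, and then use \eqref{e:max} on both sides. We obtain
\begin{equation}\label{e:upper}
I:=P^{kl}H_{p_ip_j}u_{ik}u_{jl}\le C\Big(\frac{N^3}{\rho}+\frac{N^2}{\rho^2}\Big).
\end{equation}

\medskip
\emph{Step 3: Convexity.} We claim that
\begin{equation}\label{e:lower}
I\ge\delta_1|\hess u|^2-C .
\end{equation}
We have $H_{pp}=2(\alpha-a)G-2bg+\tau^{-1}\tilde fh_{pp}$, and $\tilde fh_{pp}\ge-\frac\kappa2g$ in all three cases. Since $g\le P\le2g$,
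\[
I\ge\Big(2\delta_1-\frac\kappa\tau\Big)|\hess u|^2+2n^4\kappa\,G^{ij}u_{ik}u_{jk}.
\]
This proves the claim if $\kappa\le\delta_1\tau$, and in particular in cases (a) and (b).

Otherwise we are in case (c) and $\tau<\kappa/\delta_1$. As $F=\tilde fh\le C$, condition (A) gives $\tr W\le C$. Hence $|\lambda_i|\le(n-1)|\lambda_n|+C$ for every $i$. Since $\hess u=W+O(1)$ and $G^{nn}\ge1/n$,
\[
|\hess u|^2\le2n^3u_{nn}^2+C\le2n^4G^{ij}u_{ik}u_{jk}+C .
\]
Together with $\tau\ge1$, this proves \eqref{e:lower} again.

\medskip
Finally, \eqref{e:size} and \eqref{e:lower} give $N^4\le C(I+C)$. By \eqref{e:upper}, it follows that $(\rho N)^2\le C(1+\rho N)$. Thus $\rho N\le C$ at $x_0$, and $m\le C\rho^2N^2\le C$.
\end{proof}

\begin{remark}
We have read $h=h(p)$ covariantly, as $\gra_xh=0$. One may instead take $p_m=du(E_m)$ in a fixed frame $E_m$ with two bounded derivatives, such as a coordinate frame. Then $\gra p_m$ and $\hess p_m$ differ from the corresponding components of $\hess u$ and $\gra^3u$ by $O(N)$ and $O(N^2)$. So Lemma~\ref{l:chain} holds for the term $\tilde fh$ with the quadratic part $\tilde fP^{kl}h_{p_ip_j}(p_i)_k(p_j)_l$. This is still nonnegative in case (b), and the proof is unchanged. In case (c), a change of frame only multiplies $e_{sup}$ by a bounded factor.
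\end{remark}

\section{Proof of Theorem~\ref{t:max}}\label{s:max}

\begin{proof}
Take $\alpha=a$, so that $W=U+Kg$, and define $Q$ as before. The gradient is bounded and $\tr U>-nK$, so \eqref{e:size} holds. We may therefore assume that $Q$ has a positive maximum at an interior point $x_0$. Choose $P$, $G$, $\tau$ and $\tilde f$ as in Step 2, and let $\psi=\tilde f(x)h(x,\gra u)$. At $x_0$ we have $\gra U_P=0$ and $L_GU_P\le0$. Near $x_0$ we have $U_G\ge\tau^{-1}\psi-K$, with equality at $x_0$.

In constant curvature, the tensor $T=\hess v+Kvg$ has a totally symmetric covariant derivative. The Ricci identity then gives
\[
T_{\xi\xi,\eta\eta}-T_{\eta\eta,\xi\xi}=K\big(|\eta|^2T_{\xi\xi}-|\xi|^2T_{\eta\eta}\big)
\]
for all vectors $\xi,\eta$. Equivalently, $v_{\xi\xi\eta\eta}-v_{\eta\eta\xi\xi}=2K(|\eta|^2v_{\xi\xi}-|\xi|^2v_{\eta\eta})$. Since $\tr G=1$ and $\tr P=n+1$, formula \eqref{e:comm} becomes
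\[
L_GU_P=L_PU_G+2K\big(U_P-(n+1)U_G\big).
\]
At $x_0$ we have $U_P>0$, $U_G\le\tau^{-1}\psi$ and $L_PU_G\ge\tau^{-1}L_P\psi$. As $K\ge0$, it follows that $L_P\psi\le2K(n+1)\psi\le C$. Lemma~\ref{l:chain}, applied to $H=\tilde fh$, now yields
\[
\epsilon\,c_{inf}|\hess u|^2\le CN^3\le C\big(1+|\hess u|^{3/2}\big).
\]
This bounds $Q(x_0)$, and \eqref{e:size} bounds $\hess u$ on $\overline\Omega$.
\end{proof}

\end{document}
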